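\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Mor}{Mor}

\begin{document}

\title{Toric Quotients in the Categories of\\ Schemes and Algebraic Spaces%
\footnote{{\it Mathematics Subject Classification.}\enspace 14M25, 14L30, 14A20.}}
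\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that a subtorus action on a toric variety has a categorical quotient among all schemes if and only if its toric prequotient is weakly proper and has connected fibres. The same criterion holds for prevarieties and for algebraic spaces. Among separated algebraic spaces, a quotient exists if and only if the toric quotient is surjective. No assumption on the dimension or the characteristic is needed. We also determine when the quotient is preserved by flat base change of finite type.
\end{abstract}

\section*{Introduction}

A categorical quotient for a group action on $X$ is an invariant morphism through which all other invariant morphisms $X\to Z$ factor uniquely. In Mumford's definition \cite{Mu} the test object $Z$ is a scheme, separated or not. Both the existence and the shape of the quotient depend on the class of test objects. We solve the existence problem for the action of a subtorus $H$ of the big torus $T$ of a toric variety $X$, with schemes or algebraic spaces as test objects.

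A'Campo-Neuen and Hausen constructed two computable candidates. The {\it toric quotient\/} $q$ is universal for invariant toric morphisms to toric varieties \cite{AH1}, and the {\it toric prequotient\/} $p$ is universal for those to toric prevarieties \cite{AH2}. Over $\CC$, A'Campo-Neuen proved that $q$ is categorical among separated varieties if it is weakly proper, i.e.\ universally submersive, and its target has the expected dimension $\dim T/H$ (\cite{AC}, Corollary 6.3). The case $\dim T/H\le 2$ is treated in \cite{AH3}, and \cite{AH4} contains an existence criterion for divisorial varieties. For non-separated targets, the examples of \cite{AH3} show that a quotient may exist among varieties but not among prevarieties, and conversely.

Our main result shows that for Mumford's notion weak properness is necessary, and that only one further condition is needed (see Theorem \ref{main}):

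\begin{introtheorem}
The action of $H$ on a toric prevariety $X$ has a categorical quotient in the category of schemes if and only if the toric prequotient $p\colon X\to Y$ is weakly proper and has connected fibres. In this case $p$ is the quotient. The same holds in the category of prevarieties and in the category of all algebraic spaces.
\end{introtheorem}

Both conditions can be read off from the cones (Proposition \ref{criteria}). For separated targets, the dimension hypothesis of \cite{AC} can be dropped, weak properness can be relaxed, and varieties can be replaced by algebraic spaces (see Theorem \ref{separated}):

\begin{introtheorem}
The action of $H$ on a toric variety has a categorical quotient in the category of separated algebraic spaces if and only if the toric quotient $q$ is surjective. In this case $q$ is the quotient.
\end{introtheorem}

For a fan with convex support, \cite{AC}, Corollary 6.4, says that $q$ is categorical among varieties. We show that it is categorical among all algebraic spaces (Corollary \ref{convex}).

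The key step requires no hypothesis on the action: every invariant morphism from $X$ to an algebraic space factors through a space \'etale over $Y$ (Theorem \ref{etale}). The idea of splitting an invariant morphism into a toric and a non-toric part comes from \cite{AH4}, where the target is a divisorial variety. Celik \cite{Ce} obtained such a splitting for arbitrary target varieties in one example. The idea of attaching convex-geometric data to a non-toric morphism is taken from \cite{AC}. The arguments there use limits of one-parameter subgroups, which are not unique in a non-separated target. We use instead the weights that occur in the expansion of the morphism along an orbit.

Sections 1 and 2 describe the toric prequotient and its fibres. In Section 3 we attach a set of one-parameter subgroups to a morphism and an orbit, and in Section 4 we derive the factorization theorem. The two theorems above are proved in Sections 5 and 6. Section 7 characterizes the quotients that are preserved by flat base change of finite type and, in the case of expected dimension, those preserved by every base change. Section 8 contains examples separating these conditions.

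\section{The Toric Prequotient}

We work over an algebraically closed field $k$. A {\it prevariety\/} is a reduced scheme of finite type, and a {\it variety\/} is a separated prevariety. Points are $k$-points unless the context says otherwise. Algebraic spaces are those of \cite{St}; no finiteness or separation condition is imposed. A morphism $X\to Z$ is {\it invariant\/} if its compositions with the action and the projection $H\times X\to X$ agree.

Let $N$ and $M$ be the lattices of one-parameter subgroups $\lambda_v$ and of characters $\chi^m$ of $T$. A {\it cone\/} is a finitely generated convex cone in $N_\QQ$; it may contain lines. When finite generation is not required we say {\it convex cone}. A {\it face\/} $\gamma'\prec\gamma$ of a convex cone is a convex subcone such that $a,b\in\gamma$ and $a+b\in\gamma'$ imply $a,b\in\gamma'$.

For a cone $\sigma$, let $\sigma^\circ$ be its relative interior, $T_\sigma$ the subtorus with lattice $N\cap\lin\sigma$, and
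$$U_\sigma:=\Spec k[\sigma^\vee\cap M].$$
The $T$-orbits of $U_\sigma$ are the $O_\rho\cong T/T_\rho$ with $\rho\prec\sigma$, and their closures are normal. An inclusion $\sigma\subset\tau$ defines a dominant morphism $U_\sigma\to U_\tau$. If $\sigma^\circ\subset\tau^\circ$, it restricts to a trivial torus bundle $O_\sigma\to O_\tau$.

Let $X$ be a toric prevariety, that is, a prevariety glued from finitely many affine toric varieties with big torus $T$ along non-empty invariant open subsets. Let $\Omega$ be its set of orbits, with $\omega'\prec\omega$ if $\omega\subset\overline{\omega'}$. Every $\omega\in\Omega$ is the closed orbit of a unique invariant affine chart $X_\omega=U_{\sigma_\omega}$. A subset of $\Omega$ is {\it connected\/} if any two of its elements are joined within it by a sequence in which consecutive terms are comparable. We fix a subtorus $H\subset T$, with associated subspace $L\subset N_\QQ$.

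The toric prequotient was constructed in \cite{AH2}, Section 7. We need a description of it by a minimality property.

\begin{definition}
A family $(\gamma_\omega)_{\omega\in\Omega}$ of convex cones is {\it admissible\/} if $\sigma_\omega+L\subset\gamma_\omega$ for all $\omega$, and $\gamma_{\omega'}\prec\gamma_\omega$ whenever $\omega'\prec\omega$.
\end{definition}

\begin{lemma}\label{smallest}
There is a smallest admissible family $(\tau_\omega)$. Each $\tau_\omega$ is generated by $L$ and some rays of the cones of $X$, and $\sigma_\omega^\circ\subset\tau_\omega^\circ$.
\end{lemma}

\begin{proof}
The constant family $N_\QQ$ is admissible, and so is any intersection of admissible families. This gives $(\tau_\omega)$. If each $\tau_\omega$ is replaced by the cone generated by $L$ and the rays of $X$ lying in $\tau_\omega$, the family remains admissible. The same is true if each $\tau_\omega$ is replaced by its smallest face containing $\sigma_\omega$. By minimality, neither operation changes the family.
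\end{proof}

To compute the family, start with $\gamma_\omega=\sigma_\omega+L$. If $\omega'\prec\omega$ and $\gamma_{\omega'}$ is not a face of $\gamma_\omega$, replace $\gamma_\omega$ by $\gamma_\omega+\gamma_{\omega'}$, and $\gamma_{\omega'}$ by the smallest face of this sum containing it. The cones grow within a finite set and stay inside the $\tau_\omega$, so the process ends with $(\tau_\omega)$.

The cone belonging to the open orbit is a linear space $\widehat L\supset L$, and it is the minimal face of every $\tau_\omega$. On the pairs $(\omega,\rho)$ with $\rho\prec\tau_\omega$, consider the equivalence relation generated by
$$(\omega',\rho)\sim(\omega,\rho)\qquad\text{for }\omega'\prec\omega,\ \rho\prec\tau_{\omega'}.$$
Glue any two varieties $U_{\tau_{\omega_1}}$ and $U_{\tau_{\omega_2}}$ along the union of the $U_\rho$ with $(\omega_1,\rho)\sim(\omega_2,\rho)$. The result is a toric prevariety $Y$ with big torus $T_Y=T/T_{\widehat L}$, whose orbits correspond to the equivalence classes. The maps $X_\omega\to U_{\tau_\omega}$ define an invariant toric morphism $p\colon X\to Y$.

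\begin{proposition}\label{prequotient}
The morphism $p$ is the toric prequotient. For every orbit $O$ of $Y$, the set $p^{-1}(\overline O)$ is connected.
\end{proposition}

\begin{proof}
Let $f$ be an invariant toric morphism to a toric prevariety, and let $\delta_\omega$ be the cone of the orbit containing $f(\omega)$. The preimages of the $\delta_\omega$ in $N_\QQ$ form an admissible family. Hence each $X_\omega\to U_{\delta_\omega}$ factors uniquely through $U_{\tau_\omega}$, compatibly with the glueing. Any toric factorization of $f$ sends $U_{\tau_\omega}$ into $U_{\delta_\omega}$, so there is only one.

If $O$ is the class of $(\omega_0,\rho)$, then $p(\omega)\subset\overline O$ holds exactly when $(\omega,\rho)\sim(\omega_0,\rho)$. These $\omega$ form a connected subset of $\Omega$.
\end{proof}

\section{Weak Properness and Connected Fibres}

We call a morphism of prevarieties {\it weakly proper\/} if it is universally submersive: after every base change it is surjective and the target has the quotient topology. Over $\CC$ this is the notion of \cite{AC}, Section 1. Equivalently, every morphism from the spectrum of a discrete valuation ring to the target lifts to the source after an extension of discrete valuation rings (\cite{Ko}, Section 3; \cite{Ry}, Section 2).

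For an orbit $O$ of $Y$, let $Y_O=U_{\tau_O}$ be the affine chart in which $O$ is closed, and set
$$\Omega_O:=\{\omega\in\Omega;\ p(\omega)=O\}.$$

\begin{lemma}\label{curve}
Let $O\ne T_Y$, $v\in\tau_O^\circ\cap N$ and $t\in T_Y$. Let $A\subset Y$ be the closure of the curve $a\mapsto\lambda_v(a)t$, and $y\in O$ its limit in $Y_O$ at $a=0$. If $p^{-1}(y)$ is not open in $p^{-1}(A)$, then $v\in\sigma_\omega+\widehat L$ for some $\omega\in\Omega_O$.
\end{lemma}

\begin{proof}
There is an irreducible curve in $p^{-1}(A)$ that dominates $A$ and contains a point $x\in p^{-1}(y)$. Let $\omega$ be the orbit of $x$, and let $m\in(\sigma_\omega+\widehat L)^\vee\cap M$. Then $\chi^m$ is a character of $T_Y$, and its pull-back is regular at $x$. Its order along a branch of the curve at $x$ is a positive multiple of $\langle m,v\rangle$. Hence $\langle m,v\rangle\ge0$.
\end{proof}

For a complex toric variety $Y$, part (i) of the next statement is contained in \cite{AH3}, Proposition 1.2.

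\begin{proposition}\label{criteria}
\begin{enumerate}
\item[\rm(i)] The morphism $p$ is weakly proper if and only if every orbit $O\subset p(X)$ satisfies
\begin{equation}\label{W}
\tau_O=\bigcup_{\omega\in\Omega_O}(\sigma_\omega+\widehat L).
\end{equation}
\item[\rm(ii)] The fibres of $p$ over $O$ are connected if and only if $\Omega_O$ is connected.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Equation (\ref{W}) is trivial for $O=T_Y$. If $p$ is submersive, then the hypothesis of Lemma \ref{curve} always holds, because $A\setminus\{y\}$ is not closed. Since the right hand side of (\ref{W}) is closed, the equation follows.

Conversely, assume (\ref{W}) for all $O\subset p(X)$. For such an $O$, the relative interior of each face of $\tau_O$ meets some $\sigma_\omega$ with $\omega\in\Omega_O$. Hence $Y_O\subset p(X)$. These charts cover $Y$, so $p$ is surjective.

Let $R$ be a discrete valuation ring with fraction field $K$. Consider $\Spec R\to Y$, with the closed point mapping to $O$ and the generic point to $O_\rho\subset Y_O$. Write the generic point as $t\cdot y_\rho$, where $t\in T(K)$ and $y_\rho$ is the distinguished point of $O_\rho$. The valuation $v\in N$ of $t$ lies in $\tau_O+\lin\rho$. Choose $u\in\rho^\circ$. Infinitely many of the vectors $v+nu$, $n\ge0$, lie in the same cone $\sigma_\omega+\widehat L$ with $\omega\in\Omega_O$, and this cone then contains $u$. Thus the face $\sigma_\omega\cap\rho$ of $\sigma_\omega$ meets $\rho^\circ$, and its distinguished point $x\in X_\omega$ maps to $y_\rho$. Moreover $v\in\sigma_\omega+\lin\rho$. After adjoining a root of a uniformizer, we can therefore multiply $t$ by an element of $T_\rho(K)$ so that its valuation lies in $\sigma_\omega$. Then $t\cdot x\in X_\omega(R)$ is a lifting.

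(ii) For $y\in O$, a splitting $T=T_{\tau_O}\times T_1$ gives $p^{-1}(O)\cong p^{-1}(y)\times T_1$. So the sets $\omega\cap p^{-1}(y)$, $\omega\in\Omega_O$, are irreducible and have the same closure relations as the orbits $\omega$.
\end{proof}

We add two general facts. The second is a standard form of descent along submersions.

\begin{lemma}\label{unique}
Let $\varphi\colon U\to V$ be a dominant morphism of irreducible normal prevarieties, and let $g_1,g_2\colon V\to Z$ be morphisms to an algebraic space with $g_1\varphi=g_2\varphi$. Then $g_1=g_2$ on an open neighbourhood of $\varphi(U)$.
\end{lemma}

\begin{proof}
Let $y=\varphi(x)$. Choose an \'etale map $W\to Z$ with $W$ affine, and a point of $W$ above $g_1(y)=g_2(y)$. On a connected \'etale neighbourhood $(V_1,y_1)$ of $y$, both $g_i$ lift to maps $V_1\to W$ sending $y_1$ to this point. As $W\to Z$ is unramified, the liftings agree on a neighbourhood of $(x,y_1)$ in $U\times_VV_1$. This neighbourhood dominates the integral scheme $V_1$, and $W$ is separated. Hence the liftings are equal.
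\end{proof}

\begin{lemma}\label{descent}
Let $X'\to Y'$ be a weakly proper morphism of prevarieties with connected fibres, and let $E$ be an algebraic space, \'etale and of finite type over $Y'$. Then every $Y'$-morphism $s\colon X'\to E$ factors through a section $Y'\to E$.
\end{lemma}

\begin{proof}
The fibres of $E$ are discrete, so $s$ is constant on the fibres of $X'$. Let $V\to E$ be an \'etale cover by a variety, and $V_0\subset V$ the preimage of $s(X')$. The preimage of $V_0$ in $X'\times_{Y'}V$ is the open subset $X'\times_EV$. By weak properness $V_0$ is open. Thus $s(X')$ is an open subspace of $E$. Its map to $Y'$ is \'etale and bijective on points, hence an isomorphism.
\end{proof}

\section{One-Parameter Subgroups Attached to a Morphism}

In this section $\sigma$ is a cone, $e\colon U\to U_\sigma$ is an \'etale morphism of prevarieties, and $f\colon U\to Z$ is a morphism to an algebraic space.

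A {\it stratum of type\/} $\rho\prec\sigma$ is a connected component $D$ of $e^{-1}(\overline{O_\rho})$. It is normal, hence irreducible. Let $(\cO_{U,D},\m)$ be the local ring at its generic point. For $u\in\rho^\circ\cap N$ and $n\ge1$ set
$$J_{u,n}:=(\chi^m;\ m\in\sigma^\vee\cap M,\ \langle m,u\rangle\ge n)\subset\cO(U_\sigma).$$
Then $J_{u,1}$ is the ideal of $\overline{O_\rho}$, and the $J_{u,n}$ are primary ideals cofinal with its powers. Since \'etale base change creates no embedded components,
\begin{equation}\label{primary}
J_{u,n}\cO_{U,x}=\cO_{U,x}\cap J_{u,n}\cO_{U,D}\qquad\text{for all }x\in D.
\end{equation}

For $w\in N$, the formal action of $\lambda_w(1+\eps)$ is given by $\chi^m\mapsto(1+\eps)^{\langle m,w\rangle}\chi^m$. If $U$ is affine, the infinitesimal lifting property extends it uniquely to a ring homomorphism
$$\theta_w\colon\cO(U)\to\cO(U)[[\eps]],\qquad \theta_w(h)=h+\sum_{r\ge1}\partial_w^{(r)}(h)\,\eps^r.$$
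We say that $h$ is {\it $w$-positive along $D$\/} if the functions $\partial_w^{(r)}h$, $r\ge1$, lie in $\m$ and tend to zero $\m$-adically. This property is preserved and reflected by \'etale pull-back. By (\ref{primary}), it can be tested with the ideals $J_{u,n}$ in the local ring of any point of $D$, or in its completion.

A {\it chart\/} of $f$ consists of \'etale maps $U_1\to U$ and $W\to Z$ from affine schemes and a lifting $U_1\to W$ of $f$. The elements of the image of $\cO(W)\to\cO(U_1)$ are its {\it chart functions}.

\begin{definition}
Choose a chart and a stratum $D_1\subset U_1$ dominating $D$. Let $C(f,D)$ be the set of those $w\in N$ for which every chart function is $w$-positive along $D_1$.
\end{definition}

\begin{lemma}\label{independent}
The set $C(f,D)$ does not depend on the choices.
\end{lemma}

\begin{proof}
Fibre products provide a common refinement of any two choices. So it suffices to consider maps $U_1\to W_2\to W_1$ with $W_2\to W_1$ \'etale, and to show that positivity for $W_1$ implies positivity for $W_2$.

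Let $B=\cO_{U_1,D_1}/\m^n$. By assumption, the map $\cO(W_1)\to B[[\eps]]$ given by $\theta_w$ takes values in $B[\eps]$, and it is independent of $\eps$ modulo the nilpotent ideal $\eps\m B[\eps]$. By \'etaleness it extends to a map $\cO(W_2)\to B[\eps]$ that is congruent to the given map $\cO(W_2)\to B$ modulo this ideal. By uniqueness of liftings modulo the powers of $\eps$, this extension is the map given by $\theta_w$. Since $n$ was arbitrary, the claim follows.
\end{proof}

\begin{lemma}\label{properties}
Let $D$ be a stratum of type $\rho$.
\begin{enumerate}
\item[\rm(i)] We have $\rho\cap N\subset C(f,D)$.
\item[\rm(ii)] If the action of $H$ lifts to $U$ and $f$ is invariant, then $L\cap N\subset C(f,D)$.
\item[\rm(iii)] If $D'\supset D$ is a stratum, then $C(f,D')\subset C(f,D)$.
\item[\rm(iv)] Let $u\in\rho^\circ\cap N$ and $\delta=\cone(u)$. Let $\widetilde f$ be the pull-back of $f$ to $\widetilde U=U\times_{U_\sigma}U_\delta$. Then $\widetilde D=D\times_{U_\sigma}O_\delta$ is a stratum of $\widetilde U$, and $C(\widetilde f,\widetilde D)=C(f,D)$.
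\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $w\in\rho\cap N$, the monomials of $\cO(U_\sigma)$ are $w$-positive along $\overline{O_\rho}$. Apply Lemma \ref{independent} to the morphism $U_1\to U_\sigma$, with the two charts $W=U_\sigma$ and $W=U_1$. It shows that all functions on $U_1$ are $w$-positive along $D_1$.

(ii) For $w\in L\cap N$, the maps $U_1\times\Spec k[\eps]/(\eps^r)\to W$ given by $\theta_w$ and by the projection lift the same map to $Z$ and agree for $\eps=0$. So they are equal, and $\theta_w$ fixes the chart functions.

(iii) Test both conditions at a point of $U_1$ above $D$.

(iv) Being a torus bundle over an open subset of $D$, the set $\widetilde D$ is irreducible. We may assume that $U$ is the source of a chart and that $D=e^{-1}(\overline{O_\rho})$. The map $\cO(U_\sigma)/J_{u,n}\to\cO(U_\delta)/J_{u,n}$ is injective, as one sees on monomials. By flatness, so is $\cO(U)/J_{u,n}\to\cO(\widetilde U)/J_{u,n}$. Since $\theta_w$ commutes with pull-back, the claim follows from (\ref{primary}).
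\end{proof}

\section{The Factorization Theorem}

We keep the notation of Section 3. Let $D$ be a stratum of type $\sigma$ and $x\in D$. Let $S\supset T_\sigma$ be a subtorus of $T$, with lattices $N_S$ and $M_S$, and assume:
\begin{enumerate}
\item[(a)] the space $(N_S)_\QQ$ is spanned by elements $w_1,\dots,w_l$ of $C(f,D)$;
\item[(b)] the map $e$ has a section through $x$ over the orbit $F=S\cdot e(x)$.
\end{enumerate}
We use this section to regard $F$ as a subvariety of $D$.

A splitting $T=S\times T_1$ gives $U_\sigma=\Spec k[\sigma^\vee\cap M_S]\times T_1$, and $F$ lies over a point $t_1\in T_1$. Let $\mathfrak n$ be the ideal of $t_1$, let $R=\widehat\cO_{T_1,t_1}$, and choose $v\in\sigma^\circ\cap N$. The elements of
$$\widehat A:=\varprojlim\ \cO(U_\sigma)/(J_{v,j}+\mathfrak n^j)$$
are series $h=\sum a_m\chi^m$ with $m\in\sigma^\vee\cap M_S$ and $a_m\in R$. Write $\Lambda_h$ for the set of $m$ with $a_m\ne0$.

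The ring $\cO(U_\sigma)/(J_{v,j}+\mathfrak n^j)$ is a nilpotent thickening of $\cO(F)=k[\sigma^\perp\cap M_S]$ and is a finite free module over it. The same is true of its quotient by any $J_{u,n}$ with $u\in\sigma\cap N$. So all these rings inject into their completions at $x$. Consequently $\widehat A\subset\widehat\cO_{U,x}$, and for $h\in\widehat A$ we have
\begin{equation}\label{exponents}
h\in J_{u,n}\widehat\cO_{U,x}\iff\langle m,u\rangle\ge n\ \text{ for all }m\in\Lambda_h.
\end{equation}

Fix a chart $U_1\to W$ of $f$, with $U_1$ connected, and a point $x_1\in U_1$ above $x$. We identify $\widehat\cO_{U_1,x_1}$ with $\widehat\cO_{U,x}$.

\begin{lemma}\label{expansion}
All chart functions lie in $\widehat A$.
\end{lemma}

\begin{proof}
We first show that $f|_F$ is constant, i.e.\ factors through $\Spec k$. Pull back the germ of a chart function $h$ by the flat map
$$\Gm^l\to F,\qquad(a_1,\dots,a_l)\mapsto\lambda_{w_1}(a_1)\cdots\lambda_{w_l}(a_l)\cdot x.$$
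Its Taylor coefficients at $(1,\dots,1)$ are the values of $\partial_{w_1}^{(r_1)}\cdots\partial_{w_l}^{(r_l)}h$ at $x_1$. All but the constant one vanish, because $h$ is $w_i$-positive and the operators preserve the ideal $J_{v,1}\cO(U_1)$. Hence all chart functions are constant on the component of $U_1\times_UF$ through $x_1$, and $f|_F$ is constant near $x$. The same argument applies at every point of the connected variety $F$.

Thus $f|_F$ lifts to the constant map $F\to W$ whose value is the image of $x_1$. As $e$ and $W\to Z$ are \'etale, the section in (b) and this lifting extend uniquely to the infinitesimal neighbourhoods of $F$ in $U_\sigma$. We obtain a map $\cO(W)\to\widehat A$. By uniqueness of liftings, it agrees in $\widehat\cO_{U,x}$ with the map given by the chart.
\end{proof}

\begin{lemma}\label{face}
For every stratum $D'\supset D$, the set $C(f,D')\cap N_S$ consists of the lattice points of a convex cone $K(D')\subset(N_S)_\QQ$, and $K(D')\prec K(D)$. The elements of $K(D)$ are non-negative on $\Lambda_h$ for every chart function $h$.
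\end{lemma}

\begin{proof}
Let $D'$ be of type $\rho$, and choose $u\in\rho^\circ\cap N$. For $w\in N_S$, continuity gives
$$\partial_w^{(r)}\Bigl(\sum a_m\chi^m\Bigr)=\sum\binom{\langle m,w\rangle}{r}a_m\chi^m.$$
In any characteristic, $(1+\eps)^c$ is a polynomial of degree at most $d$ if and only if $0\le c\le d$. By (\ref{exponents}), we therefore have $w\in C(f,D')$ if and only if the following hold for every chart function $h$:
\begin{itemize}
\item $w$ is non-negative on $\Lambda_h$;
\item $w$ vanishes on $\{m\in\Lambda_h;\ \langle m,u\rangle=0\}$;
\item for every $n$, the form $w$ is bounded on $\{m\in\Lambda_h;\ \langle m,u\rangle<n\}$.
\end{itemize}
These conditions define a convex cone $K(D')$, which lies in $K(D)$ by Lemma \ref{properties}\,(iii). If $w,w'\in K(D)$, then $0\le w\le w+w'$ on $\Lambda_h$. So $w+w'\in K(D')$ implies $w\in K(D')$.
\end{proof}

\begin{proposition}\label{local}
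Let $\tau$ be a cone generated by elements of $C(f,D)$, with $\sigma^\circ\subset\tau^\circ$, and assume {\rm(b)} for $S=T_\tau$. Let $y\in O_\tau$ be the image of $x$. Then there are \'etale neighbourhoods $U_2\to U$ of $x$ and $V\to U_\tau$ of $y$, a $U_\tau$-morphism $\varphi\colon U_2\to V$ and a morphism $g\colon V\to Z$ such that $f|_{U_2}=g\varphi$.
\end{proposition}

\begin{proof}
By Lemma \ref{face}, every chart function $h$ lies in the subring
$$R[[\tau^\vee\cap M_S]]=\widehat\cO_{U_\tau,y}$$
of $\widehat A$. It also satisfies a non-trivial equation $\sum b_ih^i=0$ with $b_i\in\cO(U_\sigma)$. Let $M_0$ be the group generated by $\tau^\vee\cap M_S$. Since $\Lambda_h\subset M_0$, the equation splits according to the cosets of $M_0$ in $M_S$. Take a coset in which some $b_i$ has an exponent, and multiply the corresponding equation by a suitable monomial. This gives a non-trivial equation for $h$ over $\cO(U_\tau)$.

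By Artin's approximation theorem (\cite{Ar}, Theorem 1.10), a solution of this equation in $\widehat\cO_{U_\tau,y}$ is a limit of solutions in the henselization $\cO^h_{U_\tau,y}$. There are only finitely many solutions, because the completion is a domain. Hence $h\in\cO^h_{U_\tau,y}$.

The ring $B$ of chart functions need not be finitely generated. Its fraction field is, being a subfield of $k(U_1)$. So there is a connected affine \'etale neighbourhood $(V,y_1)$ of $y$ with
$$B\subset k(V)\cap\cO^h_{U_\tau,y}=\cO_{V,y_1}.$$
Let $U_2$ be the component of $U_1\times_{U_\tau}V$ through $(x_1,y_1)$. The map $U_2\to V$ is faithfully flat over a dense open set $V_0$. The elements of $B$ are regular on $U_2$, hence on $V_0$. Remove from $V$ the finitely many prime divisors in $V\setminus V_0$ that do not contain $y_1$, and shrink $U_2$ accordingly. By normality we now have $B\subset\cO(V)$. This defines $g\colon V\to W\to Z$.
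\end{proof}

We return to the toric prequotient $p\colon X\to Y$. The principal case of the following theorem is $Y'=Y$; the general case is used in Section 7.

\begin{theorem}\label{etale}
Let $Y'\to Y$ be an \'etale morphism of prevarieties such that every orbit has a non-empty irreducible preimage, and set $X'=X\times_YY'$. Then every invariant morphism $f\colon X'\to Z$ to an algebraic space factors as
$$X'\stackrel{s}{\longrightarrow}E\stackrel{g}{\longrightarrow}Z,$$
where $E$ is a quasi-separated algebraic space, \'etale and of finite type over $Y'$, and $s$ is a $Y'$-morphism.
\end{theorem}

\begin{proof}
Since $\omega\to p(\omega)$ is a torus bundle, the preimage $D_\omega\subset X'$ of each $\omega\in\Omega$ is irreducible. It is the unique stratum of type $\sigma_\omega$ in $X'_\omega=X_\omega\times_YY'$. Set
$$\gamma_\omega:=\tau_\omega\cap\QQ_{\ge0}\cdot C(f,D_\omega).$$
We claim that this family is admissible. By Lemma \ref{properties}, the set $\gamma_\omega$ contains $\sigma_\omega$ and $L$, and it contains $\gamma_{\omega'}$ for $\omega'\prec\omega$.

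Fix $\omega$, and let $S$ be the subtorus corresponding to $\lin\gamma_\omega$. It satisfies (a). Since $S\subset T_{\tau_\omega}$, its orbits in $\omega$ lie in fibres of $p$. So (b) holds at every point of $D_\omega$. Lemma \ref{face} now shows that $\gamma_\omega=\tau_\omega\cap K(D_\omega)$ is a convex cone. For $\omega'\prec\omega$, let $D'$ be the closure of $D_{\omega'}$ in $X'_\omega$. Then $\gamma_{\omega'}=\tau_{\omega'}\cap K(D')$ is the intersection of a face of $\tau_\omega$ with a face of $K(D_\omega)$. Hence it is a face of $\gamma_\omega$, and the claim is proved.

By minimality, $\gamma_\omega=\tau_\omega$ for all $\omega$. So Proposition \ref{local} applies with $\tau=\tau_\omega$ at every point of $D_\omega$. Taking the union of finitely many of the resulting neighbourhoods, we obtain an \'etale cover $U\to X'$, a prevariety $V$ \'etale over $Y$, and morphisms $U\to V\to Z$ with composition $f|_U$. After replacing $V$ by $V\times_YY'$, the map $U\to V$ is a $Y'$-morphism.

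Let $\mathcal R\subset V\times_{Y'}V$ be the largest open subset on which the two maps to $Z$ agree. It is an \'etale equivalence relation, and $V\to Z$ descends to a morphism $g$ on $E:=V/\mathcal R$. By Lemma \ref{unique}, applied to connected components, $U\times_{X'}U$ maps into $\mathcal R$. Therefore $U\to E$ descends to the required morphism $s$.
\end{proof}

\section{Quotients among Schemes and Algebraic Spaces}

We can now prove the main result.

\begin{theorem}\label{main}
Let $p\colon X\to Y$ be the toric prequotient for the action of a subtorus $H$ on a toric prevariety $X$. Let $\mathfrak C$ be any full subcategory of the category of algebraic spaces that contains all prevarieties. The following statements are equivalent:
\begin{enumerate}
\item[\rm(i)] The action has a categorical quotient in $\mathfrak C$.
\item[\rm(ii)] The morphism $p$ is weakly proper and has connected fibres.
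\item[\rm(iii)] The morphism $p$ is a categorical quotient in the category of all algebraic spaces.
\end{enumerate}
\end{theorem}

Before the proof we give an application.

\begin{corollary}\label{convex}
Let $X$ be a toric variety whose fan $\Delta$ has convex support. Then the toric quotient of $X$ by any subtorus is categorical among all algebraic spaces.
\end{corollary}

\begin{proof}
Let $O\subset p(X)$ be an orbit and $\tau=\tau_O$. Let $\Omega'\supset\Omega_O$ be the set of those $\omega$ for which $\sigma_\omega^\circ$ meets the convex set $|\Delta|\cap\tau^\circ$. Following line segments, one sees that $\Omega'$ is connected. If $\omega_1\prec\omega_2$ lie in $\Omega'$, then $\tau_{\omega_1}\prec\tau_{\omega_2}$, and the relative interiors of both cones meet $\tau^\circ$. So if one of them equals $\tau$, then both do, and $p(\omega_1)=p(\omega_2)$. Hence $\Omega_O=\Omega'$ is connected.

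By Lemma \ref{smallest} and convexity, $\tau\subset|\Delta|+L$. Thus every point of $\tau^\circ$ lies in some $\sigma_\omega^\circ+L$, and any such $\omega$ belongs to $\Omega_O$. By Proposition \ref{criteria}, the map $p$ is weakly proper with connected fibres. It also follows that the cones of distinct orbits of $Y$ have disjoint relative interiors. Therefore $Y$ is separated, and $p$ is the toric quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (ii). By Theorem \ref{etale} and Lemma \ref{descent}, every invariant morphism factors through $p$. The factorization is unique by Lemma \ref{unique}. So (iii) holds, and (iii) clearly implies (i).

Now let $\pi\colon X\to Q$ be a categorical quotient in $\mathfrak C$. Write $p=\psi\pi$ with $\psi\colon Q\to Y$. Theorem \ref{etale} gives $\pi=gs$, with $s\colon X\to E$ and an \'etale map $e\colon E\to Y$. By Lemma \ref{unique}, we have $\psi g=e$ near $s(X)$. After shrinking $E$, we may assume that $E$ is irreducible and $\psi g=e$. For every $\omega\in\Omega_O$ the map $\omega\to e^{-1}(O)$ is smooth, so $s(\omega)$ is open in $e^{-1}(O)$.

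\medskip\noindent
{\bf Claim.} {\it Let $A\subset Y$ be closed, and let $p^{-1}(A)$ be the disjoint union of closed sets $A_1$ and $A_2$. Then no connected subset of $e^{-1}(A)$ meets both $s(A_1)$ and $s(A_2)$.}

\medskip
Glue two copies of $Y$ along $Y\setminus A$ to obtain a prevariety $Y_A$. Lift $p$ to $Y_A$ by sending $X\setminus A_2$ to the first copy and $X\setminus A_1$ to the second. As $H$ is connected, the sets $A_i$ are $H$-stable, and the lifting is invariant. So it equals $\psi_A\pi$ for some $\psi_A\colon Q\to Y_A$, and $\psi_A$ lifts $\psi$ by uniqueness. Then $\psi_Ag$ maps $e^{-1}(A)$ to the disjoint union of two copies of $A$, and it maps $s(A_i)$ to the $i$-th copy. This proves the claim.

We show that the fibres of $p$ are connected. Let $O\subset p(X)$ be an orbit. By Proposition \ref{prequotient}, the set $s(p^{-1}(\overline O))$ lies in one connected component of $e^{-1}(\overline O)$. This component is normal, hence irreducible. Its open subsets $s(\omega)$, $\omega\in\Omega_O$, therefore have a common point $b$. Let $y=e(b)$. The map $s$ is constant on each of the irreducible sets $\omega\cap p^{-1}(y)$, so $s(p^{-1}(y))=\{b\}$. By the claim with $A=\{y\}$, the fibre $p^{-1}(y)$ is connected. The other fibres over $O$ are its translates.

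It remains to prove (\ref{W}) for $O=p(\omega)\ne T_Y$. Let $v\in\tau_O^\circ\cap N$. The map $(a,t)\mapsto\lambda_v(a)t$ extends to
$$\mu\colon\Aff^1\times T_Y\to Y_O,$$
and $\mu(\{0\}\times T_Y)=O$. The space $E'=E\times_Y(\Aff^1\times T_Y)$ is \'etale over $\Aff^1\times T_Y$, and its projection to $E$ is smooth where $a\ne0$. Hence the preimage $E_0'$ of $s(T)$ is open and dense in $E'$. The preimage of $s(\omega)$ is a non-empty open subset of the divisor $\{a=0\}$. Near a general point $b'$ of this subset, $E'\setminus E_0'$ coincides with that divisor.

Let $(0,t)$ be the image of $b'$, and define $A$ and $y$ as in Lemma \ref{curve}. The component through $b'$ of the preimage of $\Aff^1\times\{t\}$ is a curve that meets $E_0'$. Its image in $E$ is a connected subset of $e^{-1}(A)$ meeting both $s(p^{-1}(y))$ and $s(p^{-1}(A\setminus\{y\}))$. By the claim, $p^{-1}(y)$ is not open in $p^{-1}(A)$. So Lemma \ref{curve} places $v$ in the right hand side of (\ref{W}). As that set is closed, (\ref{W}) holds, and $p$ is weakly proper.
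\end{proof}

\section{Quotients among Separated Algebraic Spaces}

The toric quotient $q\colon X\to Y^{\rm sep}$ is obtained as follows (\cite{AH1}; \cite{AC}, Section 6). Start with the cones $\gamma_\omega=\sigma_\omega+L$. Whenever one of the current cones $\gamma$ meets the relative interior of a face $\rho$ of another one, and $\rho\not\subset\gamma$, replace $\gamma$ by $\gamma+\rho$. Note that $\gamma^\circ\subset(\gamma+\rho)^\circ$. When the process stops, the $U_{\gamma_\omega}$ are affine charts covering $Y^{\rm sep}$, and $q(\omega)=O_{\gamma_\omega}$. (We do not discard non-maximal cones; this has no effect on the universal property of the result.)

\begin{proposition}\label{sepfactor}
Let $f\colon X\to Z$ be an invariant morphism to a separated algebraic space. Then $f=gq$ for a morphism $g$ defined on an open neighbourhood of $q(X)$.
\end{proposition}

\begin{proof}
Call a cone $\gamma$ {\it good\/} if there is a morphism $f_\gamma\colon V_\gamma\to Z$, on an open neighbourhood $V_\gamma\subset U_\gamma$ of $O_\gamma$, that induces $f$ on the preimage of $V_\gamma$ in $T$.

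Let $\gamma$ be good, and let $\tau$ be a cone generated by elements of $C(f_\gamma,O_\gamma)$ with $\gamma^\circ\subset\tau^\circ$. We claim that $\tau$ is good. For $y\in O_\tau$, Proposition \ref{local} gives a morphism $g\colon V\to Z$ on a connected \'etale neighbourhood of $y$. The scheme $T\times_{U_\tau}V$ is a torus bundle over an open subset of $V$, so it is integral. The maps induced on it by $f$ and $g$ agree on a non-empty open set. As $Z$ is separated, they agree everywhere. Hence the two pull-backs of $g$ to $V\times_{U_\tau}V$ agree over the open orbit, and therefore everywhere. So $g$ descends to the image of $V$. For varying $y$ these maps glue, again by separatedness. This proves the claim.

The cones $\sigma_\omega$ are good. By Lemma \ref{properties}\,(i),\,(ii) and the claim, so are the $\sigma_\omega+L$. Now let $\gamma$ and $\gamma'$ be good, let $\rho\prec\gamma'$ and $u\in\gamma\cap\rho^\circ\cap N$. Let $D\subset V_\gamma$ and $D'\subset V_{\gamma'}$ be the strata whose types contain $u$ in their relative interiors. The pull-backs of $f_\gamma$ and $f_{\gamma'}$ to $U_{\cone(u)}$ agree near the generic point of the closed orbit. Lemma \ref{properties}\,(i),\,(iv),\,(iii) gives
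$$\rho\cap N\subset C(f_{\gamma'},D')=C(f_\gamma,D)\subset C(f_\gamma,O_\gamma).$$
So $\gamma+\rho$ is good. Thus all the final cones $\gamma_\omega$ are good, and the maps $f_{\gamma_\omega}$ glue to a morphism $g$. We have $f=gq$ on $T$, hence on $X$.
\end{proof}

\begin{theorem}\label{separated}
Let $X$ be a toric variety, and let $\mathfrak C$ be a full subcategory of the category of separated algebraic spaces that contains all varieties. The action of $H$ has a categorical quotient in $\mathfrak C$ if and only if $q$ is surjective. In this case $q$ is the quotient.
\end{theorem}

\begin{proof}
If $q$ is surjective, apply Proposition \ref{sepfactor} and Lemma \ref{unique}. Conversely, let $\pi\colon X\to Q$ be a categorical quotient, and write $\pi=gq$ with $g\colon V\to Q$, where $V\supset q(X)$ is open. The set $V$ contains the closed orbit of each $U_{\gamma_\omega}$, so it meets every orbit of $Y^{\rm sep}$. If $q$ is not surjective, there is therefore a point $y\in V\setminus q(X)$. Then $q=\psi\pi$ for some $\psi\colon Q\to Y^{\rm sep}\setminus\{y\}$. The map $\psi g$ is the identity on the dense set $q(X)$, so $\psi g(y)=y$. This is a contradiction.
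\end{proof}

\section{Base Change}

In this section quotients are taken in the category of schemes. We call $p$ {\it universal\/} if $X\times_YY_1\to Y_1$ is a categorical quotient for every morphism of schemes $Y_1\to Y$. We call it {\it uniform\/} if this holds for every flat morphism of finite type. These are the notions of \cite{Mu}, apart from the finiteness restriction in the second. It turns out that uniformity can be tested on the invariant affine charts.

\begin{theorem}\label{uniform}
The toric prequotient $p$ is uniform if and only if it is weakly proper, has connected fibres, and $p^{-1}(Y_O)\to Y_O$ is the toric prequotient of $p^{-1}(Y_O)$ for every orbit $O$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{main}. For the converse, let $Y_1\to Y$ be flat of finite type, let $p_1\colon X_1\to Y_1$ be the base change, and let $f\colon X_1\to Z$ be an invariant morphism to a scheme. We show that $f$ is constant on the fibre over each point $y_1\in Y_1$. Let $y\in O$ be the image of $y_1$. For this step we may assume $Y=Y_O$.

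Suppose first that the fibre $(Y_1)_y$ is Cohen--Macaulay at $y_1$. Cutting with lifts of a maximal regular sequence, we get a locally closed subscheme $Y_2\ni y_1$ that is flat and quasi-finite over $Y$ (\cite{EGA}, 11.3.8). For a suitable \'etale neighbourhood $(Y',y')$ of $y$, some open neighbourhood $Y''$ of $(y_1,y')$ in $Y_2\times_YY'$ is finite over $Y'$ (\cite{EGA}, 18.12.1). The orbit closures of $Y$ are normal and contain $y$. So after shrinking $Y'$, every orbit has a non-empty irreducible preimage.

Weil restriction along a finite locally free morphism preserves algebraic spaces (\cite{St}, Tag 05YF). Thus the functor $P\mapsto\Mor(P\times_{Y'}Y'',Z)$ on $Y'$-schemes is an algebraic space $Z'$, and $f$ defines an invariant morphism $X\times_YY'\to Z'$. It factors through $Y'$ by Theorem \ref{etale} and Lemma \ref{descent}. Hence $f$ is constant on $p_1^{-1}(y_1)$.

For the remaining points, let $F$ and $G$ be reduced irreducible components of $p^{-1}(y)$ and $(Y_1)_y$. The Cohen--Macaulay locus of $(Y_1)_y$ is open and dense, so $f$ is constant on $F\times\{b\}$ for general $b\in G$. Near any point $(a_0,b_0)\in F\times G$, the maps $f(a,b)$ and $f(a_0,b)$ take values in a common affine open subset of $Z$. They agree on a dense subset, so they agree near $(a_0,b_0)$. Thus $f$ is constant on every $F\times\{b_0\}$, and hence on the connected fibres of $p_1$.

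By Theorem \ref{main}, applied over each chart $Y_O$, we have $\cO_Y=(p_*\cO_X)^H$. This equality is preserved by flat base change. For an affine open $W\subset Z$, the set $f^{-1}(W)$ is a union of fibres. By weak properness it equals $p_1^{-1}(V)$ for an open $V\subset Y_1$. So $f$ induces a unique morphism $V\to W$, and these morphisms glue.
\end{proof}

We characterize universality only for quotients of the expected dimension.

\begin{proposition}\label{universal}
Assume $\dim Y=\dim T/H$. Then $p$ is universal if and only if, for every orbit $O$ and every cone $\gamma$ with $L\subset\gamma\subset\tau_O$, the set
$$\Omega(O,\gamma):=\{\omega\in\Omega;\ p(\omega)\subset Y_O,\ \gamma\subset\sigma_\omega+L\}$$
is non-empty and connected.
\end{proposition}

\begin{proof}
It suffices to consider affine schemes $Y_1$ over a chart $Y_O=\Spec A$. Let $\omega$ run through the orbits in $p^{-1}(Y_O)$, and put $A_\omega=\cO(U_{\sigma_\omega+L})=\cO(X_\omega)^H$.

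Assume the condition. The affine quotient by a linearly reductive group is categorical among schemes after every base change (\cite{Al}, Proposition 4.7 and Theorem 4.16). So an invariant morphism $f$ on $X\times_YY_1$ amounts to a compatible family of morphisms $f_\omega$ on the schemes $U_{\sigma_\omega+L}\times_{Y_O}Y_1$. Choose $\omega_0\in\Omega(O,\tau_O)$. Then $f_{\omega_0}$ is defined on $Y_1$ and is the only possible factorization. Given $\omega$, set $\gamma=\sigma_\omega+L$. By connectedness, all $f_{\omega'}$ with $\omega'\in\Omega(O,\gamma)$ have the same pull-back to $U_\gamma\times_{Y_O}Y_1$. Thus $f_\omega$ is the pull-back of $f_{\omega_0}$, as required.

Conversely, let $p$ be universal. For an $A$-module $Q$, take $Y_1=\Spec(A\oplus Q)$ with $Q^2=0$, and take $\Aff^1$ as the target. We obtain $Q=\varprojlim_\omega Q\otimes_AA_\omega$. By the dimension hypothesis, $B=k[L^\perp\cap M]$ is a localization of $A$. The $\chi^m\in B$ with $-m\notin\gamma^\vee$ span an $A$-submodule $I$; take $Q=B/I$. Then $Q\otimes_AA_\omega=B/IA_\omega$. We have $1\in IA_\omega$ if and only if $(\sigma_\omega+L)^\vee\not\subset\gamma^\vee$, that is, if and only if $\omega\notin\Omega(O,\gamma)$. So the part of degree $0\in M$ of the limit has dimension equal to the number of connected components of $\Omega(O,\gamma)$. The corresponding part of $Q$ has dimension one.
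\end{proof}

\section{Examples}

In each example we give generators $v_1,\dots,v_n$ of $\ZZ^d$ and some subsets $I\subset\{1,\dots,n\}$, written as words. Let $X\subset\Aff^n$ be the open toric subvariety with the maximal cones $\cone(e_i;\ i\in I)$, and let $L$ be the kernel of $e_i\mapsto v_i$. We regard the cones $\tau_I$ of Lemma \ref{smallest} as cones in $\QQ^d$. In all four examples $Y$ is an affine space, so the toric prequotient is also the toric quotient.

\begin{example}
{\it Connectedness of the fibres cannot be omitted.} Take
$$v_1=v_2=(1,0),\quad v_3=(1,1),\quad v_4=(0,1),$$
with the subsets $134$ and $234$. Then $\tau_{134}=\tau_3=\tau_{234}$ is the positive quadrant. Hence $Y=\Aff^2$, and $p=(x_1x_2x_3,\,x_3x_4)$ on $X=\Aff^4\setminus\{x_1=x_2=0\}$. This map is weakly proper and of the expected dimension, so it satisfies the hypotheses of \cite{AC}, Corollary 6.3. But the fibre over $(0,1)$ is disconnected. Therefore the action has no categorical quotient among prevarieties, schemes or algebraic spaces. (An action with a quotient among varieties and none among prevarieties was first given in \cite{AH3}, Section 7.)
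\end{example}

\begin{example}
{\it Weak properness cannot be replaced by surjectivity.} Let $v_1,v_2,v_3$ be the standard basis of $\ZZ^3$, and take
$$v_4=(1,2,2),\quad v_5=(2,1,2),\quad v_6=(2,2,1),\quad v_7=(1,1,1),$$
with the subsets $147$, $257$, $367$, $234$, $135$ and $126$. Since $2v_7=v_i+v_{i+3}$ for $i=1,2,3$, the face condition forces $\tau_7$ to be the positive octant. The same then holds for $\tau_4,\tau_5,\tau_6$ and for all six maximal cones. Thus $Y=\Aff^3$.

For the closed orbit $O$, the set $\Omega_O$ consists of the cones involving an index $\ge4$, and it is connected. For every other orbit, $\Omega_O$ has exactly one element. So $p$ is surjective with connected fibres, and it is categorical among separated algebraic spaces. However, $(5,4,3)$ lies in the image of no cone of $X$. Hence $p$ is not weakly proper, and there is no categorical quotient among schemes.
\end{example}

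\begin{example}
{\it A quotient that is not uniform.} Take the vectors $(1,0)$, $(1,1)$, $(-1,1)$, $(-1,0)$, with the subsets $123$ and $234$. We have $v_2=2v_1+v_3$ and $v_3=v_2+2v_4$. It follows that $\tau_I$ is the upper half plane if $I$ contains $2$ or $3$, and its boundary line otherwise. So $p=x_2x_3\colon X\to\Aff^1$. By Theorem \ref{main} it is categorical among all algebraic spaces, although $\dim T/H=2$. It is not uniform, since the toric prequotient of $p^{-1}(\Gm)$ is $\mathbb P^1\times\Gm$.
\end{example}

\begin{example}
{\it A uniform quotient that is not universal.} Take the vectors $(1,0)$, $(2,1)$, $(1,2)$, $(0,1)$, again with the subsets $123$ and $234$. Now $\tau_I$ is the positive quadrant whenever $I$ contains $2$ or $3$, and $Y=\Aff^2$. The map $p$ is weakly proper with connected fibres. Over each proper invariant affine chart of $Y$ it is an affine quotient. So $p$ is uniform by Theorem \ref{uniform}. No cone of $X$ maps onto the quadrant, so by Proposition \ref{universal} it is not universal.
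\end{example}

\end{document}
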